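\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introhyp}{Theorem \ref{thm:hyp}}
\newtheorem*{introeuc}{Theorem \ref{thm:euc}}
\newtheorem*{introroot}{Corollary \ref{cor:root}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
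\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{Finiteness Properties of Piecewise Isometry Groups\\ of Hyperbolic and Euclidean Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The piecewise isometry groups $\PI(\Delta)$ of periodic tessellations were introduced by Bieri and Sach as a common setting for Thompson's group $V$ and the Houghton groups. We determine their finiteness lengths for all tessellations cut out by hyperplanes into polyhedra of finite volume. In hyperbolic space, with or without cusps, $\PI(\Delta)$ is of type $F_\infty$. In Euclidean space it is of type $F_{d-1}$ but not $FP_d$, where $d$ is the length of a shortest positive relation among finitely many explicit characters. The proofs use Stein--Farley complexes, Morse theory, and nerves of covers. As an application, we compute the finiteness length for every irreducible affine root system.
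\end{abstract}

\section{Introduction}

A group is of type $F_m$ if it has a classifying space with finite $m$-skeleton, and its \emph{finiteness length} $fl(G)$ is the supremum of such $m$. Two basic computations are due to Brown \cite{Brown}: Thompson's group $V$ has $fl(V)=\infty$, and the Houghton group $H_n$ has $fl(H_n)=n-1$.

Bieri and Sach \cite{BS16,BS22} observed that both kinds of group come from one construction. Given a periodic tessellation $\Delta$ of Euclidean or hyperbolic space, cut the space into finitely many convex unions of tiles and reassemble these by symmetries of $\Delta$. Such rearrangements form the \emph{piecewise isometry group} $\PI(\Delta)$. If only the symmetries in a finite index subgroup $\Gamma$ are allowed, the group is written $\PI(\Delta,\Gamma)$. The tessellated line, with $\Gamma=\Z$, gives $H_2$. The tessellation of $\HH^2$ by ideal triangles gives a group mapping onto $V$ with locally finite kernel. Bieri and Sach posed the problem of finding the finiteness lengths of these groups in general (see the Outlook in \cite{BS16}).

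So far the answers have been confined to cubes and trees. For the cubical tessellation of $\R^n$, Bieri and Sach proved the lower bound $2^n-1$ for the group of permutations induced on the tiles, and they found the exact value for piecewise translations of a stack of orthants. The ideal triangle example is closely related to the quasi-automorphism group of the binary tree, which is of type $F_\infty$ by work of Nucinkis and St.~John-Green \cite{NS}. Recently Bieri, Feingold and Studenmund \cite{BFS} took up arbitrary tessellations cut out by hyperplanes. They proved that $\PI(\Delta)$ is elementary amenable in the Euclidean case, and announced finite generation and higher finiteness properties as work in progress. One of their motivations is the pair of Thompson-like groups arising from the actions of $\PSL_2(\Z[i])$ and $\PSL_2(\Z[e^{\pi i/3}])$ on Coxeter tessellations of $\HH^3$.

We solve the problem in the setting of \cite{BFS}, under the standing assumption that the tiles are polyhedra of finite volume. In Section 3 we prove the following, which covers the two groups just mentioned.

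\begin{introhyp}
If $\Delta$ is hyperbolic, then $\PI(\Delta,\Gamma)$ is of type $F_\infty$.
\end{introhyp}

In the Euclidean case, the directions of the hyperplanes divide $\R^n$ into finitely many cones. Deep inside each cone, every element of a certain finite index subgroup of $\PI(\Delta,\Gamma)$ is a translation. Measuring this translation across a facet of the cone gives a character. Let $d=d(\Delta,\Gamma)$ be the least number of these characters that satisfy a linear relation with positive coefficients (details are in Section 4).

\begin{introeuc}
If $\Delta$ is Euclidean, then $2\le d<\infty$, and $\PI(\Delta,\Gamma)$ is of type $F_{d-1}$ but not of type $FP_d$.
\end{introeuc}

In Section 5 we evaluate $d$ when the point group of $\Gamma$ contains enough reflections. This includes the main examples of \cite{BFS}.

\begin{introroot}
Let $\Delta$ be the tessellation by alcoves of a reduced irreducible crystallographic root system with Weyl group $W$. Then $fl(\PI(\Delta))=2|W|-1$ in type $A_n$ with $n$ even, and $fl(\PI(\Delta))=|W|-1$ in all other types.
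\end{introroot}

Our starting point is the method by which Torgerson and West \cite{TW}, following Zaremsky \cite{Zar}, computed the BNSR-invariants of the surface Houghton groups. The group acts on a complex in the style of Stein \cite{Stein} and Farley \cite{Farley}. Morse theory gives the positive results, and a cover by ``blankets'' whose nerve contains an essential sphere gives the negative ones. Section 4 follows this plan. Our cube complex need not be CAT(0), and its stabilizers are piecewise isometry groups of lower rank, so the argument is an induction. The role of positive relations is familiar from the tameness conditions for metabelian groups \cite{BG}.

In hyperbolic space we know of no subdivision rule that yields a contractible Stein--Farley complex. Instead we build a complex with highly connected descending links, and show that it receives an equivariant map from a contractible complex. This is enough. The map comes from a combing, in the spirit of Alonso's proof that combable groups are of type $F_\infty$ \cite{Alonso}; as in \cite[Chapter 11]{Ep}, geodesics are rerouted along horospheres in the cusps. A related result is the theorem of Belk, Bleak, Matucci and Zaremsky \cite{BBMZ} that certain Thompson-like groups built from word hyperbolic groups are finitely presented.

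\section{Definitions}

\subsection{The Piecewise Isometry Group}

Let $\V$ be $\R^n$ with $n\ge1$, or $\HH^n$ with $n\ge2$. Fix a locally finite family of hyperplanes in $\V$, called \textbf{walls}, and a lattice $\Gamma<\Isom(\V)$ preserving this family. The components of the complement of the walls are the \textbf{tiles} of the tessellation $\Delta$. We assume that each tile has finitely many sides and finite volume.

A \textbf{polyhedral set} is a union of tiles belonging to the Boolean algebra generated by the half-spaces that the walls bound. Points on walls are ignored throughout. The set is \textbf{cut out} by a collection of walls if their half-spaces suffice, and it is \textbf{infinite} if it contains infinitely many tiles. We also allow formal disjoint unions of finitely many polyhedral sets. An \textbf{embedding} is an injective map that agrees with an element of $\Gamma$ on each member of some finite partition of its domain into polyhedral sets. A bijective embedding is an \textbf{isomorphism}.

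\begin{definition}
For a polyhedral set $S$, let $\PI(S)$ be its group of self-isomorphisms. We put $\PI(\Delta,\Gamma)=\PI(\V)$, and write $\PI(\Delta)$ when $\Gamma$ is the full symmetry group of $\Delta$.
\end{definition}

This is the definition of \cite{BFS}. We extend elements of $\PI(S)$ by the identity when convenient. An isomorphism between two disjoint polyhedral sets, together with its inverse, defines an involution which we call a \textbf{swap}.

\subsection{Finiteness Criteria and Morse Theory}

We use Brown's criteria \cite{Brown} in the following form.

\begin{prop}\label{brown}
Let $G$ act cellularly on a complex $Y$, with cell stabilizers of type $F_m$.
\begin{enumerate}[(a)]
\item If $Y$ is cocompact and $(m-1)$-connected, then $G$ is of type $F_m$.
\item Suppose that $Y$ is contractible. Then $G$ is of type $FP_m$ if and only if each cocompact subcomplex includes into a larger one by a map that is trivial on reduced homology in degrees less than $m$. If the same holds for homotopy groups, then $G$ is of type $F_m$.
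\end{enumerate}
\end{prop}

\begin{lemma}\label{dominate}
Let $\EE$ be a contractible free $G$-complex. If there is a $G$-map from $\EE^{(k)}$ to a cocompact $G$-complex $Y$ with finite stabilizers, then $G$ is of type $F_k$.
\end{lemma}

\begin{proof}
The inclusion $\EE^{(k)}/G\to\EE/G$ factors through $(Y\times\EE)/G$, which is homotopy equivalent to a complex with finite skeleta (see \cite[Section 6.1]{Geo}). So the inclusion of $\EE^{(k)}$ is $G$-homotopic to a map $\psi$ with image in a cocompact subcomplex $\EE_0$. Given a cocompact subcomplex $\EE_1$, choose a cocompact $\EE_2$ containing $\EE_0$, $\EE_1$ and the track of $\EE_1^{(k)}$ under the homotopy. A sphere of dimension less than $k$ in $\EE_1^{(k)}$ is homotopic in $\EE_2$ to its image under $\psi$. This image bounds a disk in $\EE_0$, because $\EE^{(k)}$ is $(k-1)$-connected. Apply Proposition \ref{brown}(b).
\end{proof}

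In the complexes below each simplex or cube is embedded, but distinct cells may have the same vertices. Suppose that the vertices are given heights in a well-ordered set, with distinct heights on the vertices of each cell. The \textbf{descending link} of $v$ is the part of its link coming from cells in which $v$ is highest. We use the Morse Lemma of \cite{BB}.

\begin{lemma}\label{morse}
Let $X_0\subseteq X$ be spanned by the vertices with heights in an initial segment. If all other vertices have $(m-1)$-connected descending links, then the pair $(X,X_0)$ is $m$-connected.
\end{lemma}

We also use the bad simplex argument (see \cite[Section 2.1]{HV}). Let $\Lambda_0$ be the subcomplex spanned by some of the vertices of a complex of simplices $\Lambda$. Call a simplex $\kappa$ \textbf{bad} if it has no vertex in $\Lambda_0$. Its \textbf{good link} $\Lambda_\kappa$ is the part of its link coming from simplices whose remaining vertices all lie in $\Lambda_0$.

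\begin{lemma}\label{bad}
If $\Lambda_\kappa$ is $(m-\dim\kappa-1)$-connected for every bad $\kappa$, then $(\Lambda,\Lambda_0)$ is $m$-connected.
\end{lemma}

\begin{proof}
Attach the contractible spaces $\kappa*\Lambda_\kappa$ in order of increasing $\dim\kappa$. Each is attached along $\partial\kappa*\Lambda_\kappa$, which is $(m-1)$-connected.
\end{proof}

Finally, a cover of a complex by subcomplexes determines a map to its nerve, and this map is natural up to homotopy. The Nerve Lemma says that it is a homotopy equivalence when all non-empty finite intersections are contractible.

\section{Hyperbolic tessellations}

In this section $\V=\HH^n$ and $G=\PI(\Delta,\Gamma)$. Our goal is the following.

\begin{theorem}\label{thm:hyp}
If $\Delta$ is hyperbolic, then $\PI(\Delta,\Gamma)$ is of type $F_\infty$.
\end{theorem}

\subsection{A Combing Controlled by Walls}

We need paths from points to tiles such that the current position is determined, up to bounded error, by how the target lies relative to the nearby walls. Geodesics will do when $\Gamma$ is cocompact. In a cusp we use the following substitute.

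Let $\varphi_1,\dots,\varphi_m$ be linear forms of norm one spanning the dual of $\R^l$. A \textbf{cell} is a maximal set on which each $\varphi_i$ has constant sign in $\{+,0,-\}$.

\begin{lemma}\label{E}
There is a Lipschitz map $E\colon\R^l\times[0,\infty)\to\R^l$ with $E(v,0)=0$, equivariant under the linear isometries that permute the cells, with the following properties. Let $w=E(v,\rho)$, and let $\sigma$ be the cell containing $v-w$.
\begin{enumerate}[(a)]
\item $E(w+u,\rho)=w$ for all $u\in\overline\sigma$.
\item If $\pm\varphi_i>0$ on $\sigma$, then $\pm\varphi_i(w)\ge\rho$.
\end{enumerate}
In particular, $E(v,\rho)=v$ whenever $|v|\le\rho$.
\end{lemma}

\begin{proof}
Choose vectors $u_\sigma\in\sigma$ equivariantly, with $|\varphi_i(u_\sigma)|\ge1$ whenever $\varphi_i\ne0$ on $\sigma$. They define a barycentric subdivision of the fan of cells. Write $v=\sum a_ju_{\sigma_j}$ with $a_j\ge0$, for a maximal chain $\sigma_1<\dots<\sigma_l$ of non-zero cells, and put
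\[
E(v,\rho)=\sum_j b_ju_{\sigma_j},\qquad b_j=\min\Bigl\{a_j,\ \max\Bigl\{0,\ \rho-\sum_{i>j}a_i\Bigr\}\Bigr\}.
\]
This is well defined, continuous, and piecewise linear with finitely many pieces, hence Lipschitz. If $w=v$, there is nothing more to prove. Otherwise let $k$ be the largest index with $b_k<a_k$. Then $\sigma=\sigma_k$, the $b_j$ with $j<k$ vanish, and $\sum_{j\ge k}b_j=\rho$. A form that is positive on $\sigma_k$ is positive on all $\sigma_j$ with $j\ge k$, which gives (b). For (a), expand $u$ along a chain ending in $\sigma_k$ and apply the formula to $w+u$. The last claim follows from (b).
\end{proof}

Choose a $\Gamma$-invariant family of disjoint open horoballs whose complement $N$ is cocompact. The family is empty if $\Gamma$ is cocompact. Being a retract of $\HH^n$, the space $N$ is contractible. The walls meeting a horosphere fall into finitely many orbits under its stabilizer. After shrinking, we may therefore assume that each horoball meets only walls through its center, and that the horoballs are at distance at least $3$ from one another.

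Every tile meets $N$, so there are finitely many orbits of tiles. Tiles have finite volume, hence finite stabilizers. Choose a point in each tile equivariantly, and shrink the horoballs again so that the set $\cT$ of these points lies in $N$. We identify tiles with points of $\cT$.

For a horoball $B$, use upper half-space coordinates $z=(\bar z,h(z))$ with $B=\{h>1\}$, and regard $\bar z$ as a point of $\partial B=\R^{n-1}$. The non-vertical walls are hemispheres of radius at most $1$. The vertical walls form finitely many periodic parallel classes, and their normals span $\R^{n-1}$ since tiles have finite volume. Thus Lemma \ref{E} gives a map $E_B$, which we choose equivariantly in $B$.

\begin{prop}\label{comb}
There are a constant $R$ and a $\Gamma$-equivariant function $c\colon N\times\cT\times[5,\infty)\to N$ with the following properties.
\begin{enumerate}[(a)]
\item For fixed $p$ and $t$, the set $c(p,\cT,t)$ is bounded.
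\item If $(p,t)$ and $(p',t')$ are sufficiently close points of a given compact set, then $\dist(c(p,x,t),c(p',x,t'))\le R$ for all $x$.
\item Suppose that no wall within distance $R$ of $q=c(p,x,t)$ separates $x$ from $x'$. Then $\dist(q,c(p,x',t))\le R$, and no wall within distance $t/2$ of $p$ separates $x$ from $x'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y$ be the point of the geodesic $[p,x]$ at distance $\min\{t,\dist(p,x)\}$ from $p$. For a horoball $B$ meeting the ball of radius $t$ about $p$, put
\[
\rho=\sqrt{h(p)e^t}\ge1,\qquad c_B(x)=\bar p+E_B(\bar x-\bar p,10\rho)\in\partial B.
\]
Define $c(p,x,t)=y$ if $y\in N$, and $c(p,x,t)=c_B(x)$ if $y\in B$. The ball meets finitely many horoballs, so (a) holds. In the rest of the proof, ``near'' means within a distance that depends only on the data fixed above. We choose $R$ at the end to exceed all such distances.

\emph{Estimates.} The distance formula gives
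\begin{equation}\label{dist}
|\bar y-\bar p|^2+h(p)^2+h(y)^2=2h(p)h(y)\cosh\dist(p,y)\le2h(y)\rho^2,
\end{equation}
and the left side is at least $h(y)\rho^2$ if $y\ne x$. On a semicircle, the horizontal distance from a point to the nearer foot is at most its height. So if $y\ne x$ and $y$ is on the rising part of $[p,x]$, then
\begin{equation}\label{rise}
|\bar y-\bar p|\le h(y)\quad\text{and}\quad\rho^2\le3h(y),
\end{equation}
and otherwise
\begin{equation}\label{fall}
|\bar x-\bar y|\le h(y)\quad\text{and}\quad|\bar x-\bar p|\le h(y)+\rho\sqrt{2h(y)}.
\end{equation}
It follows that
\begin{equation}\label{match}
\text{if }\ 1/8\le h(y)\le6,\ \text{ then $c_B(x)$ is near $y$.}
\end{equation}
Indeed, under \eqref{rise} both points are near $\bar p$. Under \eqref{fall} we have $|\bar x-\bar p|\le10\rho$, so $c_B(x)=\bar x$.

If $y\in B$, then $p$ and $x$ lie on opposite sides of the top of their semicircle, so $h(y)\le1+|\bar x-\bar p|/2$. The lower bound after \eqref{dist} gives $\rho^2\le|\bar x-\bar p|^2+1+h(y)$. Hence
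\begin{equation}\label{long}
\text{if }\ y\in B,\ \text{ then }\ |\bar x-\bar p|\ge\rho-2.
\end{equation}

\emph{Proof of (b).} The two points $y$ are close, uniformly in $x$. If they lie in the same horoball $B$, use that $E_B$ is Lipschitz and that $\bar p$ and $\rho$ vary continuously; only finitely many $B$ occur for a compact set of parameters. Otherwise each of the two points lies in $N$ or has height at most $6$ in a horoball, and \eqref{match} applies.

\emph{Proof of (c).} Assume $x'\ne x$, and let $y'\in[p,x']$ correspond to $y$. Let $\ell$ exceed all Euclidean gaps between consecutive parallel vertical walls. By Hoffman's bound \cite{Hof}, there is a constant $C$ such that a vector violating each defining inequality of a closed cell by at most $\ell$ is within $C$ of that cell. Put $\rho_0=2C+\ell+8$.

\emph{Case 1: $y\in N$, or $y\in B$ with $\rho<\rho_0$.} Then $y$ is near $q$, by \eqref{dist} in the second situation. Triangles in $\HH^n$ are $\delta$-thin for $\delta=\log(1+\sqrt2)$, and $2\delta<\log6$. If $[x,x']$ meets the closure of a tile, then some wall of that tile separates $x$ from $x'$. By cocompactness of $N$, all walls of the tiles passing within $\delta$ of $y$ are near $q$. So $[x,x']$ misses the closed $\delta$-ball about $y$. Therefore $\dist(p,y)=t$, and $y$ is within $\delta$ of $[p,z]$ for every $z\in[x,x']$.

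In particular $\dist(y,y')\le2\delta$. Thus $y'$ lies in $N$, or at height at most $6$ in a horoball, or in a horoball with $\rho<\rho_0$. In each case $c(p,x',t)$ is near $y'$, and so near $q$.

Suppose that a wall $H$ crosses $[x,x']$ at $z$ and contains a point $p'$ with $\dist(p,p')\le t/2$. A point of $[p,z]$ within $\delta$ of $y$ is not within $\delta$ of $[p,p']$, as $t\ge5$. So it is within $\delta$ of $[p',z]\subset H$. Then $H$ is near $q$, contrary to hypothesis.

\emph{Case 2: $y\in B$ with $\rho\ge\rho_0$.} Let $\sigma$ be the cell containing $\bar x-q$. No vertical wall within Euclidean distance $\ell$ of $q$ separates $x$ from $x'$. Hence
\begin{equation}\label{signs}
\pm\varphi_i(\bar x-q)\ge0\quad\Longrightarrow\quad\pm\varphi_i(\bar x'-q)\ge-\ell,
\end{equation}
and $\bar x'$ is within $C$ of $q+\overline\sigma$. By Lemma \ref{E}(a), $c_B(x')$ is near $q$. Every point of $q+\overline\sigma$ is at Euclidean distance at least $\rho-2$ from $\bar p$, by \eqref{long} if $\sigma=\{0\}$ and by Lemma \ref{E}(b) otherwise. So
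\begin{equation}\label{far}
|\bar x-\bar p|\ge\rho/2+2\quad\text{and}\quad|\bar x'-\bar p|\ge\rho/2+2.
\end{equation}
If $y'\in B$, then $c(p,x',t)=c_B(x')$. If not, then \eqref{rise} fails for $y'$, so \eqref{fall} and \eqref{far} give $1/8\le h(y')\le1$. Then $y'\in N$, and $c(p,x',t)=y'$ is near $c_B(x')$ by \eqref{match}. Either way $c(p,x',t)$ is near $q$.

Now let $H$ be a wall separating $x$ from $x'$, and suppose $\dist(p,H)\le t/2$. If $H$ is a hemisphere, then $x$ or $x'$ lies under it. By \eqref{far}, each $z\in H$ has $|\bar z-\bar p|\ge\rho/2$, so $\cosh\dist(p,z)\ge\rho^2/(8h(p))=e^t/8$. This contradicts $t\ge5$. If $H$ is vertical, say a level set of $\varphi_i$, then its Euclidean distance from $\bar p$ is at most $h(p)\sinh(t/2)\le\rho$. When $\varphi_i$ vanishes on $\sigma$, \eqref{signs} puts $H$ within $\ell$ of $q$, which is excluded. When $\pm\varphi_i>0$ on $\sigma$, Lemma \ref{E}(b) and \eqref{signs} show that $\pm\varphi_i$ is at least $10\rho-\ell>\rho$ on both $\bar x-\bar p$ and $\bar x'-\bar p$. So $H$ does not separate them after all.
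\end{proof}

Increasing $R$ preserves the proposition, so we assume that each point of $N$ is within $R$ of $\cT$.

\subsection{The Stein--Farley Complex}

The next lemma is an argument of Cuntz \cite{Cuntz} in our setting.

\begin{lemma}\label{cuntz}
The isomorphism classes of infinite polyhedral sets form an abelian group $\cK$ under disjoint union.
\end{lemma}

\begin{proof}
An infinite polyhedral set $S$ contains a finite-sided convex polyhedron of infinite volume. In the Klein model, the corresponding Euclidean polyhedron leaves the closed ball, so its interior meets the sphere at infinity. Pairs of endpoints of loxodromic elements of $\Gamma$ are dense among pairs of points of this sphere. Hence any finitely many half-spaces have disjoint $\Gamma$-translates inside $S$. Since $\V$ is a union of two half-spaces, every disjoint union of polyhedral sets embeds in $S$. Embedding $S'\sqcup\V$ in $S$ solves the equation $S'\sqcup S''\cong S$ with $S''$ infinite. A non-empty commutative semigroup in which all such equations are solvable is a group.
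\end{proof}

Any polyhedral set $Z$ has a class $[Z]\in\cK$, obtained by adding a representative of zero. If $[Z]=0$ and $S$ is infinite, then $S\sqcup Z\cong S$.

A \textbf{marked set} is a pair $(S,A)$, where $A\subset\cT$ is non-empty of diameter at most $5R$, and $S$ is a non-empty polyhedral set cut out by walls within $5R$ of $A$. Its \textbf{weight} is $|A|$. There are finitely many $\Gamma$-orbits of marked sets, called \textbf{types}; fix representatives $(S_i,A_i)$ for $1\le i\le m$. A \textbf{piece} is a class $[e,S,A]$, where $(S,A)$ is marked and $e\colon S\to\V$ is an embedding, and where $(e,S,A)$ is identified with $(e\gamma^{-1},\gamma S,\gamma A)$ for $\gamma\in\Gamma$. A \textbf{configuration} is a finite set of pieces whose images partition $\V$. It has a total weight, and a type vector in $\N^m$ that counts its pieces of each type. The group $G$ acts on configurations by composition. Stabilizers are finite, and configurations with the same type vector lie in the same orbit.

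An \textbf{ordinary expansion} replaces $[e,S,A]$ by pieces $[e|_{S'},S',A']$, where the sets $S'$ partition $S$ and each $A'$ contains $A$. A piece has finitely many ordinary expansions, and all but the trivial one increase the weight. A composite of ordinary expansions of a piece is again ordinary.

These moves do not guarantee that a large configuration can be simplified, so we add more. Consider the homomorphism $\N^m\to\cK$ given by $a\mapsto\sum a_i[S_i]$. Every subset of $\N^m$ has finitely many minimal elements, by Dickson's lemma. So the kernel is generated by its finitely many minimal non-zero elements, and the preimage of $[\V]$ is a finite union of translates of the kernel. Replace the generators by positive multiples $z_1,\dots,z_l$ having a common weight $D$, larger than the increase caused by any ordinary expansion of a piece. Then for every integer $Q$,
\begin{equation}\label{many}
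\text{each configuration of sufficiently large weight has type vector $\ge Qz_j$ for some $j$.}
\end{equation}
For each $j$ and each infinite $S_i$, let $Z_j$ be the disjoint union of the sets listed by $z_j$, and fix an isomorphism $S_i\sqcup Z_j\to S_i$. Composing it with $e$ breaks a piece $[e,S_i,A_i]$ into one piece of type $i$ and pieces of the types listed by $z_j$. We call this a \textbf{special expansion}. It increases the weight by exactly $D$. Let $b$ bound the number of pieces produced by one expansion of either kind.

Fix $k\ge1$, and put $M=b(k+2)$. Write $y\preceq x$ if the configuration $x$ is obtained by applying one expansion, possibly trivial, to each piece of $y$.

\begin{definition}
The \textbf{Stein--Farley complex} $X$ is the flag complex whose vertices are the configurations with at least $M$ infinite pieces, with an edge for each relation $y\prec x$.
\end{definition}

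Expansion never lowers the number of infinite pieces. Weight is a $G$-invariant height on $X$. Its sublevel sets are cocompact, since each vertex has finitely many neighbors above it.

\begin{prop}\label{links}
Every vertex $x$ of sufficiently large weight has $(k-1)$-connected descending link.
\end{prop}

\begin{proof}
Let $\cD$ be the set of vertices $y\prec x$. Consider a sequence of relations $y\preceq y'\preceq y''\preceq x$ with $y\in\cD$. Over a piece of $y$ the weight increases by at most $D$ in total. So either all expansions over that piece are ordinary, or there is one special expansion and no other change. Hence $y\preceq y''$. Thus $\cD$ is a poset, and its order complex is the descending link.

The \emph{support} of $y$ is the set of pieces of $x$ that are not pieces of $y$. The $y$ whose support has fewer than $M$ elements form an upward closed subposet $\cD_0$. For $y\notin\cD_0$, the interval $[y,x]$ is a product of $j\ge M/b=k+2$ non-trivial intervals, one for each piece of $y$ that is changed. The open interval is then the join of $S^{j-2}$ with the open intervals of the factors \cite{Walker}, so it is $(k-1)$-connected. Adding these $y$ in order of decreasing weight shows that $(\cD,\cD_0)$ is $k$-connected. It remains to show that $\cD_0$ is non-empty and null-homotopic in $\cD$. For this we use many disjoint moves, as in \cite{BF}.

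By \eqref{many}, we may assume that $x$ contains $4M$ disjoint copies of some $z_j$. Choose $M$ disjoint \emph{blocks} of pieces of $x$, each consisting of a copy of $z_j$ and one further infinite piece. If $z_j$ involves only finite types, the further pieces exist by the definition of $X$. Otherwise take them from $M$ more copies of $z_j$, which leaves at least $2M$ infinite pieces outside the blocks. The embeddings in a block glue to give a single piece of which the block is a special expansion. Fix one such merging for each block.

For $y\in\cD_0\cup\{x\}$, let $I(y)$ be the set of blocks missing the support of $y$. It is non-empty. For $J\subseteq I(y)$, let $y_J$ be obtained from $y$ by merging the blocks in $J$. This is a vertex of $X$: either the merging preserves the number of infinite pieces, or more than $M$ infinite pieces of $x$ remain untouched. Let $\cY$ be the set of these pairs $(y,J)$ other than $(x,\emptyset)$, with $(y,J)\le(y',J')$ when $y\preceq y'$ and $J\supseteq J'$. The inclusion $\cD_0\to\cD$ is the composite of the order-preserving maps $y\mapsto(y,\emptyset)$ and $(y,J)\mapsto y_J$. Also $\cD_0$ contains $x_J$ whenever $|J|=1$.

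Cover $\cY$ by the upward closed subposets $\cY_i=\{(y,J):i\in I(y)\}$. For any non-empty set $I$ of blocks, the intersection of the $\cY_i$ with $i\in I$ is contracted by
\[
(y,J)\ge(y,J\cup I)\le(x,I).
\]
By the Nerve Lemma, $\cY$ is contractible.
\end{proof}

\subsection{A Map from a Contractible Complex}

We make no claim about the connectivity of $X$. The following takes its place.

\begin{prop}\label{map}
There is a $G$-map to $X$ from a contractible free $G$-complex.
\end{prop}

\begin{proof}
\emph{Step 1: the complex.} Let $EG=G*G*\cdots$ and $E\Gamma=\Gamma*\Gamma*\cdots$ be the infinite joins, viewed as simplicial complexes. The group elements at the vertices of a simplex are its \emph{labels}. Fix a $\Gamma$-map $E\Gamma\to N$. For $g\in G$ and a tile $x$, let $g_x\in\Gamma$ be the isometry agreeing with $g$ on $x$. The function $g\mapsto g_{g^{-1}x}$ induces a simplicial map $EG\to E\Gamma$, and hence a map $p_x\colon EG\to N$. It satisfies $p_{gx}(g\lambda)=g_xp_x(\lambda)$. For $z=(\lambda,t)$, put
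\[
q_z(x)=c(p_x(\lambda),x,t),\qquad\text{so that}\qquad q_{gz}(gx)=g_xq_z(x).
\]
Let $U_z(x)$ be the set of tiles not separated from $x$ by any wall within $R$ of $q_z(x)$.

For a simplex $s$ of $EG$, choose finitely many walls dividing $\V$ into regions, at least $M$ of them infinite, such that the inverse of each label of $s$ is an isometry on each region. For $\lambda\in s$, the point $p_x(\lambda)$ depends only on $\lambda$ and the region containing $x$. So it stays in a compact set, and the chosen walls are within $t/2$ of it once $t$ is large. For such $t$, Proposition \ref{comb}(c) gives:
\begin{equation}\label{tame}
\text{$U_z(x)$ lies in one region, and $\dist(q_z(x),q_z(x'))\le R$ for all $x'\in U_z(x)$.}
\end{equation}
Call $s$ \emph{based} if $1$ is one of its labels. There are countably many orbits of simplices, each with finitely many based members. So we can choose integers $t_s\ge5$, constant on orbits and non-decreasing under inclusion of simplices, such that \eqref{tame} holds on $s\times[t_s,\infty)$ for all based $s$. We also arrange that each value is taken by only finitely many orbits. Let
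\[
\EE=\bigcup_s s\times[t_s,\infty).
\]
This free $G$-complex has locally finite quotient. It is contractible, since a compact subset can be pushed to a level with $t$ large and contracted there. By Proposition \ref{comb}(b), it has a $G$-invariant simplicial subdivision so fine that
\begin{equation}\label{fine}
\dist(q_z(x),q_{z'}(x))\le R\quad\text{for all $x$, whenever $z$ and $z'$ lie in a common simplex.}
\end{equation}

\emph{Step 2: the vertices.} Say that a configuration is \emph{adapted} to $z$ if each piece has the form $[\id,S,\{a\}]$, where $S$ is cut out by walls within $4R$ of $a$, and $S\subseteq U_z(x)$ for some $x$ with $\dist(q_z(x),a)\le R$.

Let $z\in s\times[t_s,\infty)$ with $s$ based. By Proposition \ref{comb}(a), finitely many sets $U_z(x_i)$ cover $\V$. Put $U_i'=U_z(x_i)\setminus\bigcup_{j<i}U_z(x_j)$, and pick $a_i\in\cT$ within $R$ of $q_z(x_i)$. If $U_z(x_j)$ meets $U_z(x_i)$, then $q_z(x_j)$ is within $2R$ of $q_z(x_i)$ by \eqref{tame}. So the non-empty $[\id,U_i',\{a_i\}]$ form a configuration adapted to $z$. It refines the regions, so it is a vertex of $X$.

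Moreover, if $g$ is a label of $s$, then $g^{-1}$ is an isometry on $U_z(x)$ and takes it onto $U_{g^{-1}z}(g^{-1}x)$. Hence
\begin{equation}\label{chart}
\text{$g^{-1}$ takes configurations adapted to $z$ to configurations adapted to $g^{-1}z$.}
\end{equation}
In each orbit of vertices of the subdivision, choose $z_0=(\lambda,t)$ so that the smallest simplex of $EG$ containing $\lambda$ is based. Choose $v(z_0)$ adapted to $z_0$, and put $v(gz_0)=gv(z_0)$. If $z=gz_0$ lies in $s\times[t_s,\infty)$ with $s$ based, then $g$ is a label of $s$. Applying \eqref{chart} to the based simplex $g^{-1}s$ and its label $g^{-1}$ shows that $v(z)$ is adapted to $z$.

\emph{Step 3: the simplices.} Let $\omega=\{z_0,\dots,z_j\}$ be a simplex of the subdivision lying in $s\times[t_s,\infty)$, with $s$ based. Let $v(\omega)$ consist of the non-empty
\[
[\id,\ S^0\cap\dots\cap S^j,\ \{a^0,\dots,a^j\}],\qquad\text{where }[\id,S^i,\{a^i\}]\in v(z_i).
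\]
For $x$ in such an intersection, $a^i$ is within $2R$ of $q_{z_i}(x)$. By \eqref{fine}, the marking has diameter at most $5R$. So $v(\omega)$ is a vertex of $X$. The inverse of any label $g$ of $s$ is an isometry on each $S^i$, so $v(g^{-1}\omega)=g^{-1}v(\omega)$. The definition therefore extends equivariantly to all simplices. If $\omega'\subseteq\omega$, then $v(\omega')\preceq v(\omega)$ by ordinary expansions. Thus $v$ is a simplicial $G$-map from the barycentric subdivision to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Proposition \ref{links} and Lemma \ref{morse}, there is a sublevel set $Y\subset X$ such that $(X,Y)$ is $k$-connected. Since $G$ acts freely on $\EE$, the restriction to $\EE^{(k)}$ of the map in Proposition \ref{map} can be deformed equivariantly into $Y$, one orbit of cells at a time. By Lemma \ref{dominate}, $G$ is of type $F_k$, and $k$ was arbitrary.
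\end{proof}

\section{Euclidean tessellations}

From now on $\V=\R^n$, and $T\le\Gamma$ is the finite index subgroup of translations. The number $d=d(\Delta,\Gamma)$ is the case $S=\V$ of Definition \ref{def:d} below.

\begin{theorem}\label{thm:euc}
If $\Delta$ is Euclidean, then $2\le d<\infty$, and $\PI(\Delta,\Gamma)$ is of type $F_{d-1}$ but not of type $FP_d$.
\end{theorem}

\subsection{Germs and Characters}

We first describe the germs of \cite{BS22,BFS} in a form suited to our purposes. The walls fall into finitely many periodic parallel classes. Their directions are rational with respect to $T$, and divide $\R^n$ into cells as in Section 3.1. For a cell $\sigma$, a \textbf{$\sigma$-prism} is one of the regions into which the walls parallel to $\sigma$ divide $\V$. It is bounded modulo the span $\langle\sigma\rangle$.

A \textbf{germ} is a pair $\gamma=(\sigma,L)$, where $L$ is a $\sigma$-prism. Its \textbf{rank} is $\dim\sigma$, and its \textbf{type} is its $\Gamma$-orbit. There are finitely many types, and the germs of rank $0$ are the tiles.

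Call a polyhedral set $A$ \textbf{$\gamma$-bounded} if it lies in $L$ and in a bounded neighborhood of $\sigma$. Let $u\in\sigma\cap T$. For $m$ large, $A+mu$ lies on one side of any given wall, and the side depends only on $\gamma$. So a polyhedral set $S$ either contains all such sets $A+mu$ for $m$ large, or is eventually disjoint from each. In the first case we say that $S$ \textbf{contains} $\gamma$. Each germ lies in exactly one member of a finite polyhedral partition of $\V$. Hence embeddings act on germs, preserving types.

Every polyhedral set is a finite disjoint union of sets, each of which is $\gamma$-bounded for some germ $\gamma$ that it contains. To see this, cut it into convex parts, using at least one wall from every parallel class. The recession cone of each part is then a closed cell $\overline\sigma$. The part meets finitely many $\sigma$-prisms, and we cut along these.

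The \textbf{rank} of a polyhedral set is the largest rank of a germ it contains. A $\gamma$-bounded set contains no germ other than $\gamma$ whose rank is at least that of $\gamma$. So a set $Z$ of rank at most $k$ contains finitely many germs of rank $k$. Let $\mu_k(Z)$ be the vector counting them by type. It is additive and invariant under isomorphism. Inequalities involving vectors will be meant in every coordinate.

\begin{lemma}\label{room}
Let $A$ and $Z$ have rank at most $k$.
\begin{enumerate}[(a)]
\item If $\mu_k(Z)\ge\mu_k(A)+1$, then $A$ embeds in $Z$.
\item If $\mu_k(Z)\ge\mu_k(A)+2$, then $\PI(Z)$ acts transitively on the embeddings of $A$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each cell of dimension at most $k$ lies in the closure of a $k$-dimensional cell. So we may write $A=A_1\sqcup\dots\sqcup A_l$, with $A_i$ being $\gamma_i$-bounded for a germ $\gamma_i$ of rank exactly $k$. Then $\mu_k(A_i)\le1$, and $A_i$ embeds in any set that contains a germ of the type of $\gamma_i$. For (a), embed the $A_i$ one at a time.

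For (b), suppose that embeddings $e$ and $e'$ already agree on $A_1,\dots,A_{i-1}$. Remove the images of these sets from $Z$, and also remove $e(A_i)\cup e'(A_i)$. What remains contains germs of every type of rank $k$, and hence a third copy of $A_i$. Two swaps with this copy make the embeddings agree on $A_i$ as well.
\end{proof}

Fix a polyhedral set $S$ of rank $k\ge1$ with $\mu_k(S)\ge1$. The group $\PI(S)$ permutes the germs $\gamma=(\sigma,L)$ of rank $k$ in $S$, and $T\cap\langle\sigma\rangle$ has finite index in the stabilizer of $\gamma$ in $\Gamma$. So the elements $g$ that act at each such germ by a translation $t_\gamma(g)\in T\cap\langle\sigma\rangle$ form a finite index subgroup $G_0\le\PI(S)$.

Let $\cF$ be the finite set of \textbf{flags} $j=(\gamma,\tau)$, where $\gamma=(\sigma,L)$ is a germ of rank $k$ in $S$ and $\tau$ is a facet of $\sigma$. For each flag, choose an affine function $\varphi_j$ vanishing on a wall that is parallel to $\tau$ but not to $\sigma$. Normalize it so that its linear part $\varphi_j'$ is positive on $\sigma$ and maps $T\cap\langle\sigma\rangle$ onto $\Z$. Then all integer level sets of $\varphi_j$ are walls. We obtain characters
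\[
\chi_j(g)=\varphi_j'(t_\gamma(g)),\qquad\chi=(\chi_j)_{j\in\cF}\colon G_0\to\Z^\cF.
\]

\begin{definition}\label{def:d}
Let $\cR=\{a\in\R^\cF:\sum a_j\chi_j=0\}$ be the space of \textbf{relations}. We define $d(S)$ to be the least size of the support of a non-zero relation $a\ge0$.
\end{definition}

Such relations exist, by \eqref{flux} below.

\begin{lemma}\label{shift}
Let $\gamma=(\sigma,L)$ and $\alpha\gamma$ be distinct germs of rank $k$ in $S$, where $\alpha\in\Gamma$ has linear part $\alpha'$. For each $u\in\sigma\cap T$, some $g\in G_0$ translates $\gamma$ by $u$, translates $\alpha\gamma$ by $-\alpha'u$, and is the identity at the other germs of rank $k$. Consequently, if $\mu_k(S)\ge2q$, then $d(S)>q$.
\end{lemma}

\begin{proof}
Take a convex $\gamma$-bounded set $A$ containing $\gamma$. After translating it by a large multiple of $u$, the sets $A$ and $\alpha A$ are disjoint and lie in $S$. Let $g$ be the swap defined by $a\mapsto\alpha(a+u)$ on $A$, followed by the swap defined by $a\mapsto\alpha a$ on $A$.

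Given at most $q$ flags, pair their germs with distinct other germs of the same types, and multiply the resulting elements $g$. The characters of the given flags are all positive on this product, so they satisfy no positive relation.
\end{proof}

We prove the following by induction on $k$.

\begin{theorem}\label{thm:S}
Let $S$ have rank $k\ge1$, with $\mu_k(S)\ge1$, and put $d=d(S)$. Then $\PI(S)$ is of type $F_{d-1}$ but not of type $FP_d$.
\end{theorem}

Theorem \ref{thm:euc} is the case $S=\V$. There $d\ge2$ because $T\le G_0$, so that no $\chi_j$ is zero. The inductive hypothesis will be used only through the following consequence of it and Lemma \ref{shift}, valid for $q\ge1$:
\begin{equation}\label{IH}
\text{if $Z$ has rank $k-1$ and $\mu_{k-1}(Z)\ge2q$, then $\PI(Z)$ is of type $F_q$.}
\end{equation}
For $k=1$ this holds because $\PI(Z)$ is finite.

\subsection{The Contractible Cube Complex}

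For $x\in\Z^\cF$, define
\[
K_\gamma(x)=L\cap\bigcap_{j=(\gamma,\tau)}\{\varphi_j>x_j\},\qquad K(x)=\bigsqcup_\gamma K_\gamma(x),
\]
where $\gamma=(\sigma,L)$ runs over the germs of rank $k$ in $S$. Each $K_\gamma(x)$ is $\gamma$-bounded and contains $\gamma$. When all coordinates of $x$ are large, the $K_\gamma(x)$ are disjoint subsets of $S$.

Write $\one_I$ for the indicator vector of $I\subseteq\cF$. For $j=(\gamma,\tau)$, the \textbf{layer} $K(x)\setminus K(x+\one_j)$ has recession cone $\overline\tau$. Its germs of rank $k-1$ are the $(\tau,L')$ with $L'\subseteq L\cap\{x_j<\varphi_j<x_j+1\}$. They do not depend on the other coordinates of $x$, and changing $x_j$ translates them by an element of $T$. So $\mu_{k-1}$ of the layer is a non-zero vector $w_j$ that does not depend on $x$. Every germ of rank $k-1$ occurs in a layer of some germ of rank $k$. Since $\mu_k(S)\ge1$, it follows that $\sum_jw_j\ge1$.

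A vertex of the cube complex $X$ is a pair $v=(x,e)$, where $x\in\Z^\cF$ and $e\colon K(x)\to S$ is an embedding that restricts to the inclusion on $K(y)$ for large $y$. For each vertex $(x,e)$ and each $J\subseteq\cF$ there is a cube whose vertices are the restrictions of $e$ to $K(x+\one_I)$, for $I\subseteq J$. Each cube projects homeomorphically to a unit cube in $\R^\cF$. A cube is determined by its bottom vertex and its directions. It need not be determined by its top edges, since two layers can leave a corner between them; this is why $X$ need not be CAT(0).

Translations of $\R^\cF$ by non-negative vectors lift canonically to $X$. Any finitely many vertices have a common restriction, so translating along $\one_\cF$ moves any compact set into the orthant above a single vertex. Hence \emph{$X$ is contractible}.

For $g\in G_0$, the translations $t_\gamma(g)$ define an isomorphism $t\colon K(x)\to K(x+\chi(g))$. We let $G_0$ act by $g(x,e)=(x+\chi(g),g\circ e\circ t^{-1})$. The stabilizer of $v=(x,e)$, and of any cube with bottom vertex $v$, is $\PI(Z_v)$, where
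\[
Z_v=S\setminus e(K(x)).
\]
This set has rank at most $k-1$. By restricting to $K(y)$ for $y$ large, we see that $\mu_{k-1}(Z_v)$ is a function of $x$ alone, of the form $\mu(x)=\mu(0)+\sum_jx_jw_j$. Since $Z_{gv}=gZ_v$,
\begin{equation}\label{flux}
\sum_j\chi_j(g)\,w_j=0\qquad\text{for all }g\in G_0.
\end{equation}
Now apply Lemma \ref{room} to $K(x)\setminus K(y)$ and $S\setminus K(y)$, with $y$ large. It shows that if $\mu(x)\ge2$, then there are vertices over $x$, and $\ker\chi$ acts transitively on them.

Let $v=(x,e)$ be a vertex, $J\subseteq\cF$, and $\Phi$ a set of germs of rank $k-1$. Define a complex $\Lambda(v,J,\Phi)$ as follows. For each non-empty $I\subseteq J$, it has one $(|I|-1)$-simplex for each vertex $(x-\one_I,e')$ such that $e'$ extends $e$ and the \emph{new image} $e'(K(x-\one_I)\setminus K(x))$ contains no germ in $\Phi$. Faces are given by restriction. Thus $\Lambda(v,J,\emptyset)$ is the part of the link of $v$ pointing down in the directions of $J$. Fix an integer $c>\sum_jw_j$.

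\begin{lemma}\label{down}
If $Z_v$ contains at least $2c|J|$ germs outside $\Phi$ of each type of rank $k-1$, then $\Lambda(v,J,\Phi)$ is $(|J|-2)$-connected.
\end{lemma}

\begin{proof}
We induct on $|J|$, the case $J=\emptyset$ being vacuous. Choose $i\in J$, and a set $\Phi'$ of germs of rank $k-1$ in $Z_v$, disjoint from $\Phi$ and having $c$ members of each type. Consider
\[
\Lambda(v,J\setminus\{i\},\Phi\cup\Phi')\subseteq\Lambda(v,J,\Phi\cup\Phi')\subseteq\Lambda(v,J,\Phi).
\]
Each germ of rank $k-1$ in $K(x-\one_I)\setminus K(x)$ lies in one of the layers $K(x-\one_j)\setminus K(x)$. So each of these complexes is spanned by its vertices inside the next. For either inclusion, the good link of a bad simplex $v'=(x-\one_I,e')$ is $\Lambda(v',J\setminus I,\Phi\cup\Phi')$. At most $2c$ available germs of each type have been lost, so this link is $(|J|-|I|-2)$-connected by induction. By Lemma \ref{bad}, both pairs are $(|J|-2)$-connected.

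It remains to cone off, in the last complex, an arbitrary finite (possibly empty) subcomplex of the first. Choose $Z'\subseteq Z_v$ whose germs of rank $k-1$ are exactly those of $\Phi'$. The finitely many new images involved contain none of these germs, so we may assume that they miss $Z'$. By Lemma \ref{room}(a), the layer $K(x-\one_J)\setminus K(x-\one_{J\setminus\{i\}})$ embeds in $Z'$. Restrictions of this one embedding extend all the given simplices compatibly in direction $i$, and this is the required cone.
\end{proof}

\subsection{The Lower Bound}

Let $x^0$ be a large integer multiple of $\one_\cF$, to be specified below. Let $\nu(x)$ be the orthogonal projection of $x-x^0$ to $\cR$, and put $f(x)=|\nu(x)|^2$. We regard $f$ as a $G_0$-invariant function on the vertices of $X$. Since $\chi(G_0)$ is a lattice in $\cR^\perp$, each sublevel set of $f$ in $\Z^\cF$ is finite modulo $\chi(G_0)$. So we can well-order $\Z^\cF$ compatibly with $f$, and we use this order as the height on $X$. By \eqref{flux},
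\begin{equation}\label{munu}
\mu(x)=\mu(x^0)+\sum_j\nu_j(x)\,w_j.
\end{equation}

\begin{prop}\label{Y}
There are $x^0$ and $H$ such that $Y=X^{f\le H}$ is non-empty and cocompact, with stabilizers of type $F_d$, and every vertex outside $Y$ has $(d-2)$-connected descending link.
\end{prop}

\begin{proof}
Let $v=(x,e)$. Call $j$ \emph{steep} if $|\nu_j(x)|>|\cF|+1$. For any $x'$, the difference $f(x'\pm\one_j)-f(x')$ is within $1$ of $\pm2\nu_j(x')$. On a cube at $x$, the function $\nu_j$ varies by at most $|\cF|$. So for steep $j$, the function $f$ is strictly monotone in direction $j$ on every such cube. It follows that the descending link of $x$ in the grid $\R^\cF$ is the join of a simplex, with one vertex for each steep direction, and a complex involving only the other directions.

Suppose that some steep $j$ has $\nu_j(x)<0$. Then $f$ decreases as $x_j$ increases. Each cube at $v$ that does not involve $j$ extends uniquely upward in direction $j$. So the descending link of $v$ is a cone.

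Otherwise $\nu(x)\ge-|\cF|-1$. Let $J$ be the set of steep directions, in all of which $f$ now decreases downward. If $|J|<d$, then $\nu(x)$ is at bounded distance from the closed cone of non-negative vectors with support of size less than $d$. This cone meets $\cR$ only at $0$. Hence $f(x)\le H$, for a constant $H$ that does not depend on $x^0$. We fix this $H$.

Both in the present case and on $X^{f\le H}$, the vector $\nu(x)$ is bounded below independently of $x^0$. By \eqref{munu}, we can make $\mu$ as large as we wish on all cubes at such vertices by taking $x^0$ large. The assertions about $Y$ then follow from transitivity on the vertices over each $x$, and from \eqref{IH}.

Finally, suppose that $v\notin Y$ in the present case, so that $|J|\ge d$. The descending link of $v$ contains the subcomplex $\Lambda(v,J,\emptyset)$ spanned by the steep directions. Relative to it, the good link of a bad simplex is $\Lambda(v',J,\emptyset)$, where $v'$ is the bottom vertex of the corresponding cube. All these complexes are $(|J|-2)$-connected by Lemma \ref{down}. By Lemma \ref{bad}, so is the descending link.
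\end{proof}

Since $X$ is contractible, Lemma \ref{morse} shows that $Y$ is $(d-2)$-connected. By Proposition \ref{brown}(a), the group $G_0$ is of type $F_{d-1}$, and hence so is $\PI(S)$.

\subsection{The Upper Bound}

We now adapt the blankets of \cite{Zar,TW}. The subspace $\cR$ is rational, so there is an integer relation $a\ge0$ whose support $J$ has size $d$. Let $x=x^0+ma$ for a positive integer $m$, and let $X_m$ be the subcomplex spanned by the vertices with $f<f(x)=m^2|a|^2$. The $X_m$ are $G_0$-invariant and exhaust $X$.

\begin{prop}\label{sphere}
For all sufficiently large $m$, we have $\widetilde H_{d-1}(X_m)\ne0$.
\end{prop}

\begin{proof}
For $j\in J$, let $B_j=K(x-\one_j)\setminus K(x)$, and choose a germ $\beta_j$ of rank $k-1$ in $B_j$. This germ lies in $K(x')$ whenever $x_j'<x_j$, regardless of the other coordinates of $x'$. For a germ $\beta$ in $S$, define the \textbf{blanket} $Y_j^\beta$ to be the subcomplex of $X_m$ spanned by the vertices $(x',e')$ with
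\[
x_j'<x_j\quad\text{and}\quad e'(\beta_j)=\beta.
\]

The blankets cover $X_m$. Indeed, if the top vertex of a cube of $X_m$ lies over $x'$, then
\[
\langle a,x'-x^0\rangle=\langle a,\nu(x')\rangle<m|a|^2=\langle a,x-x^0\rangle.
\]
So $x_j'<x_j$ for some $j\in J$. The same inequality holds at all vertices of the cube, and they all send $\beta_j$ to the same germ. Distinct blankets with the same index $j$ are disjoint, so the nerve has dimension at most $d-1$.

Choose a vertex $(x-\one_J,e)$, and let $Q$ be the cube above it with directions $J$. For $m$ large, all vertices of $Q$ except the top one lie in $X_m$. Since $\mu(x)\ge\mu(x^0)$ is large, Lemma \ref{room}(a) provides disjoint copies of the sets $e(B_j)$ outside the image of $e$. Let $g_j$ swap $e(B_j)$ with its copy. The $g_j$ are commuting involutions in $\ker\chi$, and $g_j$ fixes the upper face of $Q$ in direction $j$. The $2^d$ translates of $Q$ under the group they generate therefore define a map $[-1,1]^J\to X$, sending the center to the top vertex of $Q$ and the boundary sphere into $X_m$.

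The two facets of $[-1,1]^J$ in direction $j$ map into the blankets $Y_j^\beta$ with $\beta=e(\beta_j)$ and $\beta=g_je(\beta_j)$, which are distinct. The cover of the boundary sphere by its facets has as nerve a join of $d$ zero-spheres, and the map to this nerve is an equivalence by the Nerve Lemma. This join embeds in the nerve of the blankets, where it is a non-zero cycle of top dimension. By naturality, the boundary sphere is non-zero in $\widetilde H_{d-1}(X_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
It remains to show that $G_0$ is not of type $FP_d$. Suppose that it is. Attach free orbits of cells to $Y$ to make it contractible, and extend the inclusion $Y\to X$ equivariantly over them. By Proposition \ref{brown}(b), $\widetilde H_{d-1}(Y)$ dies in a cocompact subcomplex of the result. It therefore dies in $X_m$ for all large $m$. But $(X_m,Y)$ is $(d-1)$-connected, by Proposition \ref{Y} and Lemma \ref{morse}. So $\widetilde H_{d-1}(Y)$ surjects onto $\widetilde H_{d-1}(X_m)$, contradicting Proposition \ref{sphere}.
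\end{proof}

\section{Tessellations of reflection type}

We now take $S=\V=\R^n$. The germs of rank $n$ correspond to the open cells, or \textbf{chambers}. A flag is a chamber together with one of its facets, or \textbf{panels}. Let $P=\Gamma/T$ be the point group.

The layer of a flag $(\sigma,\tau)$ contains a $T$-translate of every germ with cell $\tau$. So the coordinates of \eqref{flux} provide, for each $P$-orbit $O$ of panels, a non-negative relation supported exactly on the $2|O|$ flags whose panel lies in $O$. Thus $d\le2|O|$. For example, if $\Gamma=T$, then $d=2$: the piecewise translation group of any Euclidean tessellation is finitely generated, but not finitely presented. In the presence of reflections, the best of these bounds is again sharp.

\begin{theorem}\label{thm:refl}
Suppose that $P$ contains the orthogonal reflection in the direction space of every wall, and let $W\le P$ be the group these reflections generate. Let $m$ be the least size of an orbit of the $P$-stabilizer of a chamber on the facets of that chamber. Then $fl(\PI(\Delta,\Gamma))=m|W|-1$.
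\end{theorem}

\begin{proof}
The chambers are those of the finite reflection group $W$. So they are simplicial, and $W$ permutes them simply transitively. The smallest $P$-orbit of flags therefore has size $m|W|$. A reflection exchanges the two flags at each panel, so by the preceding paragraph every orbit of flags is the support of a non-negative relation. Hence $d\le m|W|$.

Conversely, let $a$ be a relation. For each chamber $\sigma$, put $\psi_\sigma=\sum_\tau a_{(\sigma,\tau)}\varphi'_{(\sigma,\tau)}$. Evaluating the relation on the elements from Lemma \ref{shift} gives $\psi_{\alpha\sigma}\circ\alpha=\psi_\sigma$ for all $\alpha\in P$ with $\alpha\sigma\ne\sigma$. Passing through a second chamber gives the same equation when $\alpha\sigma=\sigma$. The forms $\varphi'_{(\sigma,\tau)}$ of a single chamber are linearly independent, and their normalization is $P$-invariant. So $a$ is constant on $P$-orbits of flags, and $d\ge m|W|$. Now apply Theorem \ref{thm:euc}.
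\end{proof}

\begin{cor}\label{cor:root}
Let $\Delta$ be the tessellation by alcoves of a reduced irreducible crystallographic root system with Weyl group $W$. Then $fl(\PI(\Delta))=2|W|-1$ in type $A_n$ with $n$ even, and $fl(\PI(\Delta))=|W|-1$ in all other types.
\end{cor}

\begin{proof}
The roots are determined by the directions and spacings of the walls. So $P$ is the group of isometries of the root system, and a chamber stabilizer acts on the facets as the automorphism group of the Dynkin diagram. This group fixes a node, except in type $A_n$ with $n$ even, where all orbits have size $2$.
\end{proof}

For the tessellation of the plane by equilateral triangles, $\PI(\Delta)$ is thus of type $F_{11}$ but not $F_{12}$. Theorem \ref{thm:refl} gives the same answer for the planar kagome tessellation considered in \cite{BFS}. In types $B_2$ and $A_3$ the finiteness lengths are $7$ and $23$.

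Finally, the definition in \cite{BFS} also makes sense for hyperbolic arrangements whose complementary regions have infinite volume, such as the lifts of a closed embedded totally geodesic hypersurface in a closed hyperbolic manifold. Theorem \ref{thm:hyp} does not cover these, because the walls near a point no longer control geodesics as in Proposition \ref{comb}.

\begin{question}
What is the finiteness length of $\PI(\Delta,\Gamma)$ when $\Delta$ is hyperbolic and has tiles of infinite volume?
\end{question}

\end{document}
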